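# Brunn–Minkowski inequalities for the fractional Laplacian and for stable measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Brunn–Minkowski inequality, with its equality cases, for the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$ on centrally symmetric convex bodies, for all $0<\alpha<2$ and in all dimensions. We also prove that every symmetric stable measure satisfies the (B)-inequality and the dimensional Brunn–Minkowski inequality. This settles the range $1<\alpha<2$ left open by Eskenazis, Nayar and Tkocz. Both results rest on Kanter's factorization of the positive stable law and Simon's lemma that Kanter's function is concave.

## 1. Introduction

Throughout, $0<\alpha<2$ and $0<t<1$. A convex body is a compact convex set with nonempty interior. For a convex body $K\subset\mathbb R^d$, $d\ge 2$, put

$$\lambda(K)=\min\Big\{\int|\xi|^\alpha|\hat u(\xi)|^2\,d\xi:\ \|u\|_2=1,\ u=0\text{ a.e. outside }K\Big\},\qquad \Lambda(K)=\lambda(K)^{-1/\alpha},$$

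with the unitary Fourier transform. Thus $\lambda(K)$ is the first Dirichlet eigenvalue of $(-\Delta)^{\alpha/2}$. It is standard that there is a minimizer, the ground state, which is positive a.e. in $K$. The functional $\Lambda$ is increasing, translation invariant and homogeneous of degree one.

### Previous results

**Eigenvalues.** For the Laplacian, the inequality $\Lambda(K+L)\ge\Lambda(K)+\Lambda(L)$ is due to Brascamp and Lieb [BL], and its equality cases to Colesanti [C]. It extends to many local operators [CF]. Liu, Lu and Sun [LLS] derived a logarithmic version for the Laplacian on symmetric bodies from the recent proof [O] of the log-Brunn–Minkowski conjecture.

In the nonlocal setting, there is a Brunn–Minkowski inequality for the 1-Riesz capacity [NR], and the fractional torsion function is power concave [LSZ]. I know of no previous Brunn–Minkowski inequality for the fractional eigenvalue, for any $\alpha<2$. There is a real obstruction. The Brascamp–Lieb argument also proves that the ground state is log-concave, and for the fractional Laplacian this is false, already on thin ellipsoids [DFGP].

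**Measures.** For a centered Gaussian measure $\mu$ and an origin-symmetric convex set $K$, the function $s\mapsto\mu(e^sK)$ is log-concave. This is the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [CFM]. Eskenazis and Moschidis [EM] proved that $\mu^{1/n}$ is concave on such sets in $\mathbb R^n$. Cordero-Erausquin and Rotem [CR] extended both theorems to a class of rotation-invariant measures.

Eskenazis, Nayar and Tkocz [ENT] proved the (B)-inequality for Gaussian mixtures whose log-variances have log-concave laws. Milman, Nakamura and Tsuji [MNT] proved the dimensional inequality under the same kind of hypothesis. For symmetric $\alpha$-stable laws this hypothesis holds exactly when $\alpha\le1$ [S1, ENT], so these results leave out $1<\alpha<2$.

### New results

**Theorem 1.** Let $K,L\subset\mathbb R^d$ be convex bodies. The inequality

$$\lambda(K+L)^{-1/\alpha}\ \ge\ \lambda(K)^{-1/\alpha}+\lambda(L)^{-1/\alpha}\tag{1}$$

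holds in each of the following cases.

- (a) $K$ and $L$ are centrally symmetric. Equality then holds if and only if they are homothetic.
- (b) $K$ and $L$ are invariant under a common group $G\subset O(d)$ that fixes no nonzero vector. Equality then forces $K-K$ and $L-L$ to be dilates.
- (c) $K+L$ is centrally symmetric.

I do not prove (1) for arbitrary pairs of convex bodies.

The equality statement gives uniqueness in the even Minkowski problem for $\lambda$, the fractional analogue of the problem studied by Jerison [J].

**Corollary 2.** An origin-symmetric convex body $K$ is determined by the first variations $\frac{d}{ds}\lambda(K+sQ)|_{s=0^+}$, where $Q$ ranges over the origin-symmetric convex bodies.

A *symmetric $\alpha$-stable measure* on $\mathbb R^n$ is a probability measure with characteristic function $\exp(-\int|\langle\xi,\theta\rangle|^\alpha\,d\nu(\theta))$, where $\nu$ is a finite measure on the unit sphere.

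**Theorem 3.** Let $\mu$ be a symmetric $\alpha$-stable measure on $\mathbb R^n$. Let $K,L$ be origin-symmetric convex bodies and $M=(1-t)K+tL$. Then, for all $r,s>0$,

$$\mu(r^{1-t}s^tM)\ \ge\ \mu(rK)^{1-t}\mu(sL)^t,\tag{2}$$

$$\mu(M)^{1/n}\ \ge\ (1-t)\mu(K)^{1/n}+t\mu(L)^{1/n}.\tag{3}$$

If $\mu$ is a product measure, (2) also holds for positive diagonal matrices $r,s$.

Taking $K=L$ in (2) gives the (B)-inequality, and its strong form for product measures.

Theorems 1 and 3 do not use the preprint [O]. The next theorem does. For origin-symmetric convex bodies with support functions $h_K,h_L$, write

$$K^{1-t}L^t=\{x:\ \langle x,\theta\rangle\le h_K(\theta)^{1-t}h_L(\theta)^t\text{ for all }\theta\}.$$

The log-Brunn–Minkowski inequality, conjectured in [BLYZ] and the main theorem of [O], states that for all such bodies, in every dimension,

$$|K^{1-t}L^t|\ge|K|^{1-t}|L|^t.\tag{LBM}$$

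**Theorem 4.** Given (LBM), all origin-symmetric convex bodies $K,L$ satisfy

$$\lambda(K^{1-t}L^t)\le\lambda(K)^{1-t}\lambda(L)^t,$$

with equality if and only if $K$ and $L$ are dilates. Moreover, $\mu(K^{1-t}L^t)\ge\mu(K)^{1-t}\mu(L)^t$ for every symmetric $\alpha$-stable measure $\mu$.

### The method

An isotropic stable vector is a Gaussian vector whose variance is a positive stable variable $Z$ of index $\alpha/2$. When $\alpha>1$, the law of $\log Z$ is not log-concave. Simon [S2] met this obstacle when studying the unimodality of powers of $Z$. He bypassed it by using Kanter's factorization, which builds $Z$ from an exponential variable and a function of a uniform variable, and by proving that this function is concave.

We use the same idea in many variables. It shows that a negative power of $Z$ is a *concave function of a log-concave random vector*. This is enough for the Prékopa–Leindler inequality, because under our symmetry assumptions the relevant Gaussian integrals are monotone in the variances. Simon's lemma yields a power mean where a geometric mean would suffice. The gap between the two means gives the equality cases.

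## 2. A Prékopa–Leindler inequality for positive stable laws

We use the Prékopa–Leindler inequality in the following form. If $f,f_0,f_1\ge0$ are measurable and $f((1-t)x+ty)\ge f_0(x)^{1-t}f_1(y)^t$ for all $x,y$, then $\int f\ge(\int f_0)^{1-t}(\int f_1)^t$.

Put $\beta=\alpha/2$, and let $Z>0$ satisfy $\mathbb E e^{-sZ}=e^{-s^\beta}$. Kanter's factorization [K, Corollary 4.1] is

$$Z\overset{d}{=}Y^{-(1-\beta)/\beta}\,b_\beta(U)^{-1/\beta},\qquad b_\beta(u)=\Big(\frac{\sin u}{\sin\beta u}\Big)^{\beta}\Big(\frac{\sin u}{\sin(1-\beta)u}\Big)^{1-\beta}.$$

Here $Y$ is standard exponential and $U$ is independent of $Y$ and uniform on $(0,\pi)$. By [S2, Lemma 1], $b_\beta$ is concave on $(0,\pi)$.

Set

$$q=\frac{\beta}{2-\beta},\qquad m_t(a,b)=\big((1-t)a^q+tb^q\big)^{1/q}\ \ge\ a^{1-t}b^t .$$

Means, products and inequalities between vectors are understood coordinatewise.

**Lemma 5.** Let $A=(\gamma/Z_1,\dots,\gamma/Z_N)$, where $\gamma>0$ and the $Z_j$ are independent copies of $Z$. Let $F,F_0,F_1\ge0$ be measurable on $(0,\infty)^N$. Suppose that

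$$F(c)\ge F_0(a)^{1-t}F_1(b)^t\quad\text{whenever }c\ge m_t(a,b).$$

Then $\mathbb E F(A)\ge(\mathbb E F_0(A))^{1-t}(\mathbb E F_1(A))^t$.

*Proof.* On $\Omega=(0,\infty)\times(0,\pi)$, define

$$H(y,u)=y^{(1-\beta)/(2-\beta)}\,b_\beta(u)^{1/(2-\beta)}.$$

This is a weighted geometric mean of two positive concave functions, so it is concave. By Kanter's factorization, $Z^{-q}\overset d=H(Y,U)$.

We may therefore realize $A$ as the map $A(\omega)=(\gamma H(\omega_j)^{1/q})_{j\le N}$ on the convex set $\Omega^N$, equipped with the log-concave density $w(\omega)=\pi^{-N}e^{-\sum y_j}$. Concavity of $H$ gives

$$A((1-t)\omega+t\omega')\ge m_t(A(\omega),A(\omega')).$$

Apply the Prékopa–Leindler inequality to $(F\circ A)w$, $(F_0\circ A)w$ and $(F_1\circ A)w$, extended by zero. ∎

On $\mathbb R^d$ (including $d=1$), let $g_a(x)=(a/2\pi)^{d/2}e^{-a|x|^2/2}$. Let $p_\delta$ be the density with characteristic function $e^{-\delta|\xi|^\alpha}$. Comparing characteristic functions gives

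$$p_\delta(x)=\mathbb E\,g_{A_\delta}(x),\qquad A_\delta=\frac1{2\delta^{1/\beta}Z}.\tag{4}$$

## 3. The Gaussian step

In this section $d\ge1$. Let $G\subset O(d)$ be a compact group that fixes no nonzero vector. It acts diagonally on $E=(\mathbb R^d)^m$. For $a\in[0,\infty)^m$, put $|x|_a^2=\sum_j a_j|x_j|^2$.

Call a function on $E$ *admissible* if it is $G$-invariant and has the form $e^{-W}\mathbf 1_P$, where $P$ is a convex body and $W$ is continuous and convex on $P$.

For indicator functions, part (i) below follows from the heterovariant Gaussian Brunn–Minkowski inequality of [MNT]. We need the functional form, and we prove it by the $L^2$ method of [CFM]. For even functions, part (ii) follows from Anderson's inequality.

**Lemma 6.** Let $f_0,f_1$ be admissible.

(i) If $f\ge0$ is measurable and $f((1-t)x+ty)\ge f_0(x)^{1-t}f_1(y)^t$ for all $x,y$, then for $a,b\in[0,\infty)^m$ and $c=a^{1-t}b^t$,

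$$\int f e^{-|x|_c^2/2}\ \ge\ \Big(\int f_0e^{-|x|_a^2/2}\Big)^{1-t}\Big(\int f_1e^{-|x|_b^2/2}\Big)^t .$$

(ii) For each $j$, the quantity $a_j^{d/2}\int f_0e^{-|x|_a^2/2}$ is nondecreasing in $a_j$.

*Proof.* We use the Poincaré inequality of [BL]: if a probability measure has a log-concave density with respect to the standard Gaussian measure, then $\operatorname{Var}h\le\mathbb E|\nabla h|^2$.

(i) Write $f_i=e^{-W_i}\mathbf 1_{P_i}$. For $s\in[0,1]$, put

$$W(s,x)=\inf\{(1-s)W_0(y)+sW_1(z):\ y\in P_0,\ z\in P_1,\ x=(1-s)y+sz\},$$

and put $W=+\infty$ for other $s$. The function $W$ is jointly convex, lower semicontinuous, bounded below, and $G$-invariant in $x$. Also $e^{-W(i,\cdot)}=f_i$ for $i=0,1$, and $e^{-W(t,\cdot)}\le f$.

We may replace $f$ by the compactly supported function $e^{-W(t,\cdot)}$. By continuity, we may then assume that all $a_j,b_j$ are positive. It suffices to prove the log-concavity of

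$$S(s)=\int_E e^{-V(s,x)}\,dx,\qquad V(s,x)=\tfrac12|x|^2_{a^{1-s}b^s}+W(s,x).$$

Take the infimal convolution of $W$ with $k|\cdot|$ on $\mathbb R\times E$, and mollify it radially at scale $k^{-2}$. The resulting functions are convex, invariant and at least $\inf W$. They converge pointwise to $W$ as $k\to\infty$. By dominated convergence, we may assume that $W$ is smooth and that its derivatives of positive order are bounded.

Fix $s$. After rescaling each block $x_j$, which commutes with $G$, we may assume that $a_j^{1-s}b_j^s=1$ for all $j$. Take expectations with respect to $e^{-V(s,x)}dx/S(s)$. Let $B$ be the linear map that multiplies $x_j$ by $\log(b_j/a_j)$. With subscripts denoting derivatives in $s$,

$$(\log S)''=\operatorname{Var}V_s-\mathbb EV_{ss},\qquad \nabla V_s=Bx+\nabla W_s,\qquad V_{ss}=\tfrac12|Bx|^2+W_{ss}.$$

Let $\mathcal L=\Delta-\langle\nabla V,\nabla\cdot\rangle$. The functions $\mathcal Lu$, $u\in C_c^\infty$, are dense in the mean-zero subspace of $L^2$ (see [CFM]). Since $V_s$ is invariant, averaging over $G$ shows that $\operatorname{Var}V_s$ is the supremum, over invariant $u\in C_c^\infty$, of

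$$-2\,\mathbb E[V_s\,\mathcal Lu]-\mathbb E(\mathcal Lu)^2=\mathbb E\Big[2\langle Bx+\nabla W_s,\nabla u\rangle-\|\nabla^2u\|_{HS}^2-|\nabla u|^2-\langle\nabla^2W\,\nabla u,\nabla u\rangle\Big].$$

This identity is integration by parts together with Bochner's formula.

The vector $\mathbb E\nabla u$ is fixed by $G$, so it is zero. Applying the Poincaré inequality to each partial derivative of $u$ gives $\mathbb E\|\nabla^2u\|^2_{HS}\ge\mathbb E|\nabla u|^2$. Joint convexity of $W$ gives

$$2\langle\nabla W_s,\nabla u\rangle-\langle\nabla^2W\,\nabla u,\nabla u\rangle\le W_{ss}.$$

Finally, $2\langle Bx,\nabla u\rangle-2|\nabla u|^2\le\frac12|Bx|^2$. These three estimates give $\operatorname{Var}V_s\le\mathbb EV_{ss}$, as required.

(ii) We may again assume that all entries of $a$ are positive. The logarithmic derivative of the quantity with respect to $\log a_j$ is $\frac12(d-a_j\mathbb E|x_j|^2)$, where the expectation is under the density proportional to $f_0e^{-|x|_a^2/2}$. Invariance gives $\mathbb Ex_j=0$. After rescaling, the Poincaré inequality gives $a_j\mathbb E|x_j|^2\le d$. ∎

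## 4. Proof of Theorem 3

**Independent coordinates.** First let $\mu$ have density $\prod_{j\le n}p_1(x_j)$. Put $\Psi_K(a)=\int_K\prod_j g_{a_j}(x_j)\,dx$. Both parts of Lemma 6, with $d=1$ and $G=\{\pm1\}$, give

$$\Psi_M(c)\ge\Psi_K(a)^{1-t}\Psi_L(b)^t\quad\text{whenever }c\ge a^{1-t}b^t.\tag{5}$$

Let $A$ consist of $n$ independent copies of the variable in (4) with $\delta=1$. For a positive diagonal matrix $r$, we have $\mu(rK)=\mathbb E\Psi_K(r^2A)$. Apply Lemma 5 with

$$F_0(a)=\Psi_K(r^2a),\qquad F_1(b)=\Psi_L(s^2b),\qquad F(c)=\Psi_M(r^{2(1-t)}s^{2t}c).$$

This proves (2) for diagonal $r,s$.

**Finitely supported $\nu$.** Such a measure $\mu$ is the image of one of the preceding product measures under a linear map $T$. Let $B_R$ be the centered ball of radius $R$, and put $P_0=T^{-1}K\cap B_R$ and $P_1=T^{-1}L\cap B_R$. These are origin-symmetric convex bodies, and $(1-t)P_0+tP_1\subset T^{-1}M$. Applying the product case and letting $R\to\infty$ gives (2) for scalar $r,s$. If $\mu$ is a product measure, $T$ can be taken diagonal, and the same argument works for diagonal $r,s$.

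These measures are mixtures of centered, possibly degenerate, Gaussian measures on $\mathbb R^n$. Each such Gaussian measure has a radially decreasing density on its support. Hence

$$\mu(\varrho M)\le\varrho^n\mu(M)\qquad(\varrho\ge1).\tag{6}$$

**General $\nu$.** Approximate $\nu$ weakly by finitely supported measures. The corresponding stable measures $\mu_k$ converge weakly to $\mu$. For every origin-symmetric convex body $Q$ and every $\eta>1$,

$$\mu(Q)\le\liminf_k\mu_k(\eta Q)\le\limsup_k\mu_k(\eta Q)\le\mu(\eta Q).$$

The last term tends to $\mu(Q)$ as $\eta\downarrow1$. So (2) and (6) pass to the limit.

**The dimensional inequality.** This step follows [LMNZ, MNT]. Let $x=\mu(K)^{1/n}$ and $y=\mu(L)^{1/n}$. Both are positive, by (6) applied to $K$ and $L$. Put $w=(1-t)x+ty$ and $\theta=ty/w$. Then

$$M=(1-\theta)\frac wxK+\theta\frac wyL.$$

Apply (2) to this decomposition, with $r=x/w$ and $s=y/w$. It gives $\mu(\varrho M)\ge\varrho^nw^n$, where $\varrho=x^{1-\theta}y^\theta/w$. Since $1/w=(1-\theta)/x+\theta/y$, we have $\varrho\ge1$. Now (6) gives $\mu(M)\ge w^n$, which is (3). ∎

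## 5. The eigenvalue inequality

Let $k\ge0$ be an even, bounded, measurable function on $K-K$. Let $\rho(K,k)$ be the norm of the operator $T$ on $L^2(K)$ with kernel $k(x-y)$. Put

$$I_N(K,k)=\int_{K^{N+1}}\prod_{j=1}^Nk(x_j-x_{j-1})\,dx_0\cdots dx_N=\langle\mathbf 1,T^N\mathbf 1\rangle .$$

**Lemma 7.** We have

$$\lim_{N\to\infty}I_N(K,k)^{1/N}=\rho(K,k),\qquad \rho(K,p_\delta)=1-\delta\lambda(K)+o(\delta)\quad(\delta\downarrow0).$$

*Proof.* Clearly $I_N\le|K|\rho^N$, so we may assume $\rho>0$. The operator $T$ is compact and self-adjoint, and $|\langle u,Tu\rangle|\le\langle|u|,T|u|\rangle$. Hence $\rho$ is an eigenvalue with a nonnegative unit eigenfunction $v$. This function is bounded because $k$ is. Therefore

$$I_N\ge\|v\|_\infty^{-2}\langle v,T^Nv\rangle=\|v\|_\infty^{-2}\rho^N,$$

which proves the first limit.

By Plancherel's theorem,

$$\frac{1-\rho(K,p_\delta)}\delta=\min_{\|u\|_{L^2(K)}=1}\int e_\delta|\hat u|^2,\qquad e_\delta(\xi)=\frac{1-e^{-\delta|\xi|^\alpha}}\delta .$$

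As $\delta\downarrow0$, $e_\delta$ increases to $|\xi|^\alpha$. In particular, the minimum is at most $\lambda(K)$.

Let $u_\delta$ be minimizers. Any sequence $\delta\to0$ has a subsequence along which $u_\delta$ converges weakly in $L^2(K)$ to some $u$. Then $\hat u_\delta\to\hat u$ pointwise and boundedly. If $\delta\le R^{-\alpha}$, then $e_\delta\ge R^\alpha/2$ on $\{|\xi|\ge R\}$, so

$$\int_{|\xi|\ge R}|\hat u_\delta|^2\le2\lambda(K)R^{-\alpha}.$$

It follows that $\|u\|_2=1$. Fatou's lemma gives $\liminf\int e_\delta|\hat u_\delta|^2\ge\int|\xi|^\alpha|\hat u|^2\ge\lambda(K)$. ∎

For $a\in(0,\infty)^N$, define

$$\Phi_K(a)=\int_{K^{N+1}}\prod_{j=1}^Ng_{a_j}(z_j)\,dx_0\cdots dx_N,\qquad z_j=x_j-x_{j-1}.$$

By (4), $I_N(K,p_\delta)=\mathbb E\Phi_K(A)$, where $A$ consists of $N$ independent copies of $A_\delta$.

**Proof of (1) in cases (a) and (b).** After translations, (a) is the case $G=\{\pm I\}$ of (b). Replacing $G$ by its closure, we may assume that it is compact. Let $M=(1-t)K+tL$.

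The change of variables to $(x_0,z_1,\dots,z_N)$ preserves volume and commutes with $G$. Apply Lemma 6 in these variables to the indicators of $K^{N+1}$, $L^{N+1}$ and $M^{N+1}$, with coefficient zero on the block $x_0$. It shows that $\Phi_M$ is nondecreasing in each variable, and that

$$\Phi_M(c)\ge\Phi_K(a)^{1-t}\Phi_L(b)^t\quad\text{whenever }c\ge a^{1-t}b^t.\tag{7}$$

By Lemma 5,

$$I_N(M,p_\delta)\ge I_N(K,p_\delta)^{1-t}I_N(L,p_\delta)^t.$$

Take $N$-th roots, let $N\to\infty$, and then let $\delta\downarrow0$. Lemma 7 gives

$$\lambda((1-t)K+tL)\le(1-t)\lambda(K)+t\lambda(L).\tag{8}$$

Apply (8) with

$$K'=K/\Lambda(K),\qquad L'=L/\Lambda(L),\qquad t=\frac{\Lambda(L)}{\Lambda(K)+\Lambda(L)}.\tag{9}$$

Here $\lambda(K')=\lambda(L')=1$ and $(1-t)K'+tL'=(K+L)/(\Lambda(K)+\Lambda(L))$. This proves (1).

**Proof of (1) in case (c).** For any convex body $K$, put $K^*=\frac12(K-K)$. We have $\Phi_{-K}=\Phi_K$, and the integrand defining $\Phi_K$ is log-concave in $x$. So the Prékopa–Leindler inequality gives $\Phi_{K^*}\ge\Phi_K$. Taking expectations and using Lemma 7 gives $\Lambda(K^*)\ge\Lambda(K)$.

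If $K+L$ is centrally symmetric, it is a translate of $K^*+L^*$. Case (a), applied to $K^*$ and $L^*$, now gives (1). ∎

## 6. The equality cases

Strictness could be lost in the two limits above. To keep it, we show that the argument still works when the jumps in $K$ that are impossible in $L$ receive extra weight.

**Proposition 8.** Let $K,L$ be as in Theorem 1(b), and let $M=\frac12(K+L)$. If $K-K\not\subset L-L$, then $\lambda(M)<\frac12(\lambda(K)+\lambda(L))$.

*Proof.* Scale both bodies by the same factor so that $\operatorname{diam}K\le1$. Put

$$\psi(z)=\operatorname{dist}(z,L-L)^2,\qquad J=[\tfrac18,\tfrac14].$$

The function $\psi$ is even, continuous and $G$-invariant. On $K-K$ it is at most $1$ and is not identically zero. For $\varepsilon>0$, define

$$\Phi_K^\varepsilon(a)=\int_{K^{N+1}}\prod_{j=1}^Ng_{a_j}(z_j)\,e^{\varepsilon\mathbf 1_J(a_j)\psi(z_j)}\,dx .$$

We will find $\varepsilon>0$, independent of $N$, such that for all $a,b$,

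$$\Phi_M(m_{1/2}(a,b))^2\ge\Phi_K^\varepsilon(a)\,\Phi_L(b).\tag{10}$$

**Step 1: a single jump.** We claim the following for all sufficiently small $\varepsilon$. For any numbers $a,b>0$, there are $a'>0$ and $0\le\kappa<\min(a',b)$ such that

$$c:=\kappa+\sqrt{(a'-\kappa)(b-\kappa)}\le m_{1/2}(a,b),\tag{11}$$

$$g_a(z)\,e^{\varepsilon\mathbf 1_J(a)\psi(z)}\le\Big(\frac{c^2}{a'b}\Big)^{d/2}g_{a'}(z)\,e^{\kappa\psi(z)/4}\qquad(z\in K-K).\tag{12}$$

We use the identity

$$a'b-c^2=\kappa\big(\sqrt{a'-\kappa}-\sqrt{b-\kappa}\big)^2.\tag{13}$$

Put $D=\log(b/a)$ and

$$\sigma=\min\Big\{\log2,\ \log\frac{m_{1/2}(a,b)^2}{ab}\Big\}=\min\Big\{\log2,\ \frac2q\log\cosh\frac{qD}2\Big\}.$$

There is a constant $c_1>0$, depending only on $\alpha$, such that $c_1\min(D^2,1)\le\sigma\le|D|$. We always choose $a'=a$ or $a'=ae^\sigma$. Then (13) gives $c^2\le a'b\le m_{1/2}(a,b)^2$, so (11) holds.

For $v\le\frac12$ and $|z|\le1$, we have $v\,\partial_v\log g_v(z)=\frac12(d-v|z|^2)\ge\frac14$. Hence

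$$g_a(z)\le e^{-\sigma/4}g_{ae^\sigma}(z)\qquad(a\in J,\ |z|\le1).\tag{14}$$

There are three cases.

- If $a\notin J$, take $a'=a$ and $\kappa=0$. Then (12) is an equality.
- If $a\in J$ and $|D|\ge1$, take $a'=ae^\sigma$ and $\kappa=0$. Then (14) gives (12), provided $\varepsilon\le c_1/4$.
- If $a\in J$ and $|D|<1$, take $a'=ae^\sigma$ and $\kappa=4\varepsilon$, where we require $4\varepsilon\le\frac1{44}$. Here $a',b\in[\frac1{22},1]$, and $|a'-b|\le|\sigma-D|\le2|D|$. By (13), $\log(a'b/c^2)\le C\varepsilon D^2$ for an absolute constant $C$. If $dC\varepsilon/2\le c_1/4$, it follows that $(c^2/a'b)^{d/2}\ge e^{-\sigma/4}$. Again (14) gives (12).

This proves the claim.

**Step 2: proof of (10).** Given vectors $a,b$, choose $a'_j,\kappa_j,c_j$ for each coordinate as in Step 1. Define

$$f_0=\mathbf 1_{K^{N+1}}\exp\Big(-\sum_j\kappa_j\big(\tfrac12|z_j|^2-\tfrac14\psi(z_j)\big)\Big),$$

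$$f_1=\mathbf 1_{L^{N+1}}\exp\Big(-\tfrac12\sum_j\kappa_j|z_j|^2\Big),\qquad f=\mathbf 1_{M^{N+1}}\exp\Big(-\tfrac12\sum_j\kappa_j|z_j|^2\Big).$$

The function $|z|^2-\psi(z)=\max_{w\in L-L}(2\langle z,w\rangle-|w|^2)$ is convex. So $f_0$ is admissible, as is $f_1$.

For $w\in L-L$ we have $|z-w|^2\ge\psi(z)$. Therefore

$$\tfrac12\Big|\frac{z+w}2\Big|^2=\frac{|z|^2+|w|^2}4-\frac{|z-w|^2}8\le\tfrac12\big(\tfrac12|z|^2-\tfrac14\psi(z)\big)+\tfrac12\big(\tfrac12|w|^2\big).$$

Thus $f,f_0,f_1$ satisfy the hypothesis of Lemma 6(i) with $t=\frac12$. Apply that lemma with coefficients $a'_j-\kappa_j$ and $b_j-\kappa_j$ on $z_j$, and zero on $x_0$. After restoring the Gaussian normalizing constants, we obtain

$$\Phi_M(c)^2\ge\Phi_L(b)\int_{K^{N+1}}\prod_j\Big(\frac{c_j^2}{a'_jb_j}\Big)^{d/2}g_{a'_j}(z_j)\,e^{\kappa_j\psi(z_j)/4}\,dx .$$

Now (11), (12) and the monotonicity of $\Phi_M$ give (10).

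**Step 3: the limits.** Let

$$k_\delta(z)=\mathbb E\big[g_{A_\delta}(z)\,e^{\varepsilon\mathbf 1_J(A_\delta)\psi(z)}\big].$$

By (10), the monotonicity of $\Phi_M$ and Lemma 5, we have $I_N(M,p_\delta)^2\ge I_N(K,k_\delta)I_N(L,p_\delta)$. Lemma 7 then gives

$$\rho(M,p_\delta)^2\ge\rho(K,k_\delta)\,\rho(L,p_\delta).\tag{15}$$

The classical tail estimate $\mathbb P(Z>x)\sim x^{-\beta}/\Gamma(1-\beta)$ shows that

$$\mathbb P(A_\delta\in J)=\mathbb P(2\le\delta^{1/\beta}Z\le4)\sim\frac{2^{-\beta}-4^{-\beta}}{\Gamma(1-\beta)}\,\delta .$$

Also, $g_a(z)$ has a positive lower bound for $a\in J$ and $|z|\le1$. So there is $c_2>0$ such that $k_\delta\ge p_\delta+c_2\delta\psi$ on $K-K$ for all small $\delta$.

Test the operator with kernel $k_\delta$ on the ground state $u$ of $K$, and use $e^{-\delta|\xi|^\alpha}\ge1-\delta|\xi|^\alpha$. This gives

$$\rho(K,k_\delta)\ge1-\delta\lambda(K)+c_2\delta\,\Theta,\qquad \Theta=\iint u(x)u(y)\psi(x-y)\,dx\,dy .$$

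We have $\Theta>0$, because $u>0$ a.e. in $K$ and $\psi(x-y)>0$ on a nonempty relatively open subset of $K\times K$. Comparing first-order terms in (15) gives

$$2\lambda(M)\le\lambda(K)+\lambda(L)-c_2\Theta .\qquad∎$$

**End of the proof of Theorem 1.** Suppose that equality holds in (1) in case (b), and use the notation (9). By (8), the function $s\mapsto\lambda((1-s)K'+sL')$ is convex on $[0,1]$. It equals $1$ at $0$, $t$ and $1$, so it is constant.

Proposition 8, applied in both orders, gives $K'-K'=L'-L'$. For origin-symmetric bodies this says $K'=L'$. Conversely, homothetic bodies give equality by homogeneity and translation invariance. ∎

**Proof of Corollary 2.** By Theorem 1, $s\mapsto\Lambda(K+sL)$ is concave. Its right derivative at zero, denoted $\Lambda'(K;L)$, is finite because $L$ lies in a dilate of $K$. Moreover,

$$\Lambda'(K;L)\ge\Lambda(K+L)-\Lambda(K)\ge\Lambda(L).\tag{16}$$

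Suppose that $K$ and $L$ have the same first variations. Taking $Q=L$ gives

$$\Lambda(K)^{-\alpha-1}\Lambda'(K;L)=\Lambda(L)^{-\alpha}.$$

With (16), this yields $\Lambda(K)\ge\Lambda(L)$. Exchanging $K$ and $L$ gives $\Lambda(K)=\Lambda(L)$. Hence equality holds throughout (16), and Theorem 1(a) gives $K=L$. ∎

## 7. Proof of Theorem 4

In this section we use (LBM). The next lemma replaces Lemma 6(i). Its proof is a level-set argument in the spirit of Saroglou [Sa].

**Lemma 9.** Let $P_0,P_1$ be origin-symmetric convex bodies, let $P=P_0^{1-t}P_1^t$, and let $\ell_1,\dots,\ell_m$ be linear functionals. Let $\varphi_i,\chi_i,\omega_i$ be positive, continuous, nonincreasing functions on $[0,\infty)$ such that

$$\omega_i(y^{1-t}w^t)\ge\varphi_i(y)^{1-t}\chi_i(w)^t\quad\text{for }0\le y\le\max_{P_0}|\ell_i|,\ \ 0\le w\le\max_{P_1}|\ell_i|.$$

Then

$$\int_P\prod_i\omega_i(|\ell_i|)\ge\Big(\int_{P_0}\prod_i\varphi_i(|\ell_i|)\Big)^{1-t}\Big(\int_{P_1}\prod_i\chi_i(|\ell_i|)\Big)^t .$$

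*Proof.* For $r\in\mathbb R^m$, let

$$P_0(r)=\{x\in P_0:\ \varphi_i(|\ell_i(x)|)\ge e^{r_i}\text{ for all }i\}.$$

Define $P_1(r)$ and $P(r)$ in the same way, using $\chi_i$ and $\omega_i$.

Suppose that $P_0(r)$ and $P_1(s)$ have positive volume. They are then origin-symmetric convex bodies. Every $x\in P_0(r)^{1-t}P_1(s)^t$ lies in $P$ and satisfies

$$|\ell_i(x)|\le\big(\max_{P_0(r)}|\ell_i|\big)^{1-t}\big(\max_{P_1(s)}|\ell_i|\big)^t.$$

By the hypothesis, $x\in P((1-t)r+ts)$. So (LBM) gives

$$|P((1-t)r+ts)|\ge|P_0(r)|^{1-t}|P_1(s)|^t,$$

and this is trivial if either volume on the right is zero.

Finally, $\int_{P_0}\prod_i\varphi_i(|\ell_i|)=\int_{\mathbb R^m}|P_0(r)|\,e^{\sum r_i}\,dr$, and likewise for the other two integrals. The Prékopa–Leindler inequality completes the proof. ∎

By the arithmetic–geometric mean inequality, the functions

$$\varphi(y)=e^{-ay^2/2},\qquad\chi(y)=e^{-by^2/2},\qquad\omega(y)=e^{-a^{1-t}b^ty^2/2}\tag{17}$$

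satisfy the hypothesis of Lemma 9.

**Measures.** Let $M=K^{1-t}L^t$. Lemma 9 with (17), together with Lemma 6(ii), gives (5) for this $M$. Now repeat the proof of (2) with $r=s=1$. The only change is in the step for linear images, which needs $P_0^{1-t}P_1^t\subset T^{-1}M$. This follows from $h_{P_0}(T^{\mathsf T}\theta)\le h_K(\theta)$ and $h_{P_1}(T^{\mathsf T}\theta)\le h_L(\theta)$.

**The eigenvalue inequality.** Testing against directions that lie in a single block shows that

$$(K^{N+1})^{1-t}(L^{N+1})^t\subset M^{N+1}.$$

Apply Lemma 9 with (17), taking as functionals the coordinates of the increments $z_j$. Together with Lemma 6(ii), this gives (7) for $M=K^{1-t}L^t$. As in Section 5, it follows that $\lambda(M)\le(1-t)\lambda(K)+t\lambda(L)$.

We have $(rK)^{1-t}(sL)^t=r^{1-t}s^tM$ for $r,s>0$. So we may normalize $\lambda(K)=\lambda(L)=1$, and the multiplicative inequality follows.

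**Equality.** Dilates clearly give equality. Conversely, suppose that equality holds with $\lambda(K)=\lambda(L)=1$. The bodies $K_s=K^{1-s}L^s$ satisfy $K_r^{1-\theta}K_s^\theta\subset K_{(1-\theta)r+\theta s}$. Hence $s\mapsto\lambda(K_s)$ is convex, and therefore constant. So we may take $t=\frac12$.

Suppose that $K\ne L$. After exchanging, rotating and scaling the bodies, we may assume that $\operatorname{diam}K\le1$ and that

$$w_0:=2h_L(e_1)<y_0<2h_K(e_1)$$

for some $y_0$. Put $D_0=2\log(y_0/w_0)$. Use the notation of Section 6, now with

$$\psi(z)=\big(|\langle z,e_1\rangle|-y_0\big)_+^2,\qquad \varepsilon=\min\Big\{\frac1{16},\ \frac{c_1}4\min(D_0^2,1)\Big\}.$$

Again $\psi$ is even and continuous, and on $K-K$ it is at most $1$ and not identically zero. We prove (10) by treating each jump, with parameters $a,b$, as follows.

- If $a\notin J$, use (17) for all its coordinates.
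- If $a\in J$ and $|D|>D_0$, then (14) gives $g_ae^{\varepsilon\psi}\le g_{ae^\sigma}$ on $K-K$. Use (17) with $ae^\sigma$ in place of $a$.
- If $a\in J$ and $|D|\le D_0$, use (17), except that in the first coordinate take $\varphi(y)=\exp\big(-ay^2/2+\varepsilon(y-y_0)_+^2\big)$.

In the last case, $\varphi$ is nonincreasing because $2\varepsilon\le a$. For $0\le w\le w_0$ we have $\sqrt b\,w\le\sqrt a\,y_0$. Hence

$$\log\frac{\omega(\sqrt{yw})^2}{\varphi(y)\chi(w)}=\tfrac12\big(\sqrt a\,y-\sqrt b\,w\big)^2-\varepsilon(y-y_0)_+^2\ge\Big(\frac a2-\varepsilon\Big)(y-y_0)_+^2\ge0 .$$

Since $|\langle z_j,e_1\rangle|\le w_0$ on $L^{N+1}$, the hypothesis of Lemma 9 holds.

In every case, the resulting parameter for $M$ is $\sqrt{ab}$ or $\sqrt{ae^\sigma b}$, which is at most $m_{1/2}(a,b)$. Lemma 9 and the monotonicity of $\Phi_M$ therefore give (10). Step 3 of Proposition 8 now applies without change. It gives $2\lambda(M)<\lambda(K)+\lambda(L)$, which contradicts $\lambda(M)=\lambda(K)=\lambda(L)$. ∎
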